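\documentclass[amsmath,amssymb,prl,twocolumn]{revtex4-2}
\usepackage{slashed}
\newcommand{\beq}{\begin{equation}}
\newcommand{\eeq}{\end{equation}}
\newcommand{\qi}{\mathbf{i}}
\newcommand{\qj}{\mathbf{j}}
\newcommand{\qk}{\mathbf{k}}

\begin{document}

\title{Infrared-Free Phases of Two-Color and Other Vector-like Gauge Theories}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We constrain analytically the infrared behavior of the $\mathrm{SU}(2)$
gauge theory with six massless fundamental Dirac fermions, and of
vector-like gauge theories in general. An inequality between partition
functions in background flavor fields, applied to a background with a
Dirac zero mode, shows that every massless fermion of an infrared-free
phase is a flavor singlet, fundamental or antifundamental. This holds
for any gauge group when $N_f\geq4$ and for two colors when $N_f\geq2$.
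It allows any strength of the underlying coupling and any massless
scalars and dual gauge fields, and it excludes infrared-free duals of
the Seiberg type. In the six-flavor, two-color theory the only stable
alternative to chiral symmetry breaking or an interacting infrared
limit is a Higgs-like phase of free quarks. We do not determine which
of these three is realized.
\end{abstract}

\maketitle

\paragraph{\textbf{Introduction}}

Models of a composite Higgs boson or of composite dark matter rely on
knowing what a strongly coupled gauge theory does at long distances.
Two-color theories are among the simplest candidates. With $N_f$
massless fundamental Dirac fermions their flavor symmetry is
SU($2N_f$), and a quark condensate reduces it to Sp($2N_f$)
\cite{Peskin}. The case $N_f=6$ has drawn particular attention. A broken
phase there would contain 65 Nambu-Goldstone bosons (NGBs), while the
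thermal inequality conjectured in Ref.~\cite{ACS} allows at most 48.

The LSD Collaboration \cite{LSD} followed the Schr\"odinger functional
coupling of this theory to $\bar g^2\approx20$ without meeting an
infrared fixed point (IRFP). They inferred that the theory has either a
very strong IRFP or broken chiral symmetry. Other simulations favor an
IRFP \cite{Hayakawa,Leino,Amato}. The strongest evidence comes from the
gradient-flow study of Leino \textit{et al}.\ \cite{Leino}, who find a
mass anomalous dimension $\gamma_m\approx0.28$.

This inference leaves out a possibility. In supersymmetric QCD, a
coupling that grows without reaching a fixed point can lead to a free
magnetic phase \cite{Seiberg}. Chiral symmetry is unbroken there, and
the infrared (IR) fields are weakly coupled dual gluons, dual quarks and
composites. Similar duals have been proposed for QCD
\cite{Terning,Sannino} and for QCD with an adjoint fermion
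\cite{Mojaza}, and the latter has been used to dualize the Standard
Model \cite{CS}. All of them match the 't~Hooft anomalies \cite{tHooft}
with the help of massless fermions that carry two or three flavor
indices.

The known constraints from positivity of the measure \cite{NL} lose much
of their force when light scalars are allowed. Weingarten's inequality
\cite{Weingarten,ASPY} forbids a massless flavored hadron if the pion is
massive, but a dual may contain a massless meson field. The
persistent-mass condition of Vafa and Witten \cite{VW} was used by
Karasik, \"Onder and Tong \cite{KOT} against the fermion content of
Seiberg's dual in QCD with an adjoint fermion; theirs is the closest
result to ours that we know. Such arguments follow the theory through a
mass deformation, so they depend on the scalar expectation values that
the deformation induces. Refs.~\cite{Terning,Sannino,Mojaza} introduce
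scalars in order to make flavors decouple correctly.

Here we derive a constraint that needs no mass deformation and no
assumption about the scalars or the dual gauge group. It forbids
IR-free fermions in any flavor representation larger than the
fundamental. We then combine it with anomaly matching and the
$a$-theorem to list the possible phases of the two-color theory, with no
upper limit on the coupling. Our inequality is exact on the lattice. As
with other QCD inequalities, we assume that the infinite-volume, chiral
and continuum limits exist. We report no simulations, and we do not
settle whether the six-flavor theory is conformal.

\paragraph{\textbf{Preliminaries}}

Consider a gauge theory with $N_f$ degenerate Dirac flavors, no Yukawa
couplings and vanishing $\theta$ angle. Its vector flavor group $G_V$ is
not spontaneously broken \cite{VW}. We single out two blocks of $b$
flavors each, with a generator $Q_i$ of $G_V$ acting on block $i$. There
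are two cases.

(I) For any gauge group and $N_f\geq4$, we take $G_V=\mathrm{SU}(N_f)$,
$b=2$, and
\begin{align}
Q_1&=\mathrm{diag}(1,-1,0,0,\ldots),\nonumber\\
Q_2&=\mathrm{diag}(0,0,1,-1,\ldots).
\end{align}

(II) For two colors, fundamental quarks and $N_f\geq2$, we take
$G_V=\mathrm{Sp}(2N_f)$ and $b=1$. Here $Q_i$ is the quark number of
flavor $i$, which is a Cartan generator of $G_V$.

In both cases the Weyl group of $G_V$ contains elements that reverse
either $Q_i$ separately and that exchange the two. The list of charges
$(q_1,q_2)$ in any representation is invariant under these operations.
In particular
\beq
\mathrm{Tr}\,(Q_1+Q_2)^2=2\,\mathrm{Tr}\,Q_1^2 .
\label{eq:trace}
\eeq

Let $A_\mu$ be a real, smooth, compactly supported abelian potential on
$\mathbb{R}^4$. We give it a strength $t$ and a size $L$ by setting
$V_\mu(x)=(t/L)A_\mu(x/L)$. On a finite lattice, let $\Delta[V]$ be the
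determinant of one flavor whose gauge links $U$ are multiplied by the
phases of $V$. It is real by $\gamma_5$-hermiticity. The determinant of
a block is $B[V]=\Delta[V]\Delta[-V]$ in case (I) and $B[V]=\Delta[V]$
in case (II). The gauge action and the remaining flavors define the
measure
\beq
d\mu=dU\,e^{-S_g[U]}\,\Delta[0]^{\,N_f-2b}.
\eeq
This is non-negative for overlap fermions \cite{Neuberger} at any $N_f$.
It is also non-negative for Wilson fermions at even $N_f$, which
includes the smeared action of Ref.~\cite{LSD}. Flavor-singlet fields
with non-negative weight, such as an overlap adjoint Majorana fermion,
may be included in $d\mu$.

With the background coupled to $k=0,1$ or $2$ blocks, the partition
function is
\beq
Z_k=\int d\mu\;B[V]^{k}\,B[0]^{2-k}.
\eeq
Thus $Z_1$ has flavor background $VQ_1$, and $Z_2$ has $V(Q_1+Q_2)$. The
Cauchy-Schwarz inequality gives $Z_1^2\leq Z_0Z_2$. Whenever $Z_1\neq0$,
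\beq
R_L(t)\equiv\frac{Z_2Z_0}{Z_1^2}\geq1 .
\label{eq:ineq}
\eeq
This holds at every coupling, quark mass, lattice spacing and volume, so
it survives all limits. We take the volume to infinity before removing
the quark mass. Inequalities between partition functions have been used
before, for example to compare baryon and isospin chemical potentials
\cite{Cohen}.

We will use Eq.~(\ref{eq:ineq}) with a potential for which the massless
Dirac operator has a zero mode. To build one we follow the idea of Loss
and Yau \cite{LY}, who chose a spinor in three dimensions and solved for
the potential. Compactly supported three-dimensional examples appear in
Ref.~\cite{AMN}.

Write $e_\mu=(1,\qi,\qj,\qk)$ for the quaternion units, and set
$x=x_\mu e_\mu$, $r=|x|$ and $\nabla=e_\mu\partial_\mu$. A Weyl spinor
is a quaternion $\psi$, on which the complex unit acts as right
multiplication by $\qi$. The Weyl equation is
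\beq
\nabla\psi=(A_\mu e_\mu)\,\psi\,\qi .
\label{eq:weyl}
\eeq
Choose smooth functions $h(r)>0$ and $\varphi(r)$ with
$(h,\varphi)=(1,\pi/2)$ for $r\leq1$ and $(h,\varphi)=(r^{-4},0)$ for
$r\geq2$. With $\bar x$ the conjugate of $x$, put
\beq
\psi=h(r)\,e^{\qk\varphi(r)}\,\bar x\,e^{-\qk\varphi(r)} .
\eeq
For $r\leq1$ this is $x_0+x_1\qi+x_2\qj-x_3\qk$, so
$\nabla\psi=1-1-1+1=0$. For $r\geq2$ it is $\bar x/r^4$, so
$\nabla\psi=4r^{-4}-4r^{-6}x\bar x=0$. Away from the origin
$|\psi|=rh>0$. Therefore
\beq
A_\mu e_\mu=(\nabla\psi)(\psi\,\qi)^{-1}
\label{eq:A}
\eeq
defines a real smooth potential, supported in $1\leq r\leq2$, that
satisfies Eq.~(\ref{eq:weyl}). The spinor falls as $r^{-3}$, so it and
its gradient are square integrable.

We also need the response of free fields to $tA$. For a massless Dirac
fermion of unit charge, write $p=-i\partial$ and
\begin{align}
\slashed p-t\slashed A&=|p|^{1/2}\,\frac{\slashed p}{|p|}\,(1-tK)\,|p|^{1/2},
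\nonumber\\
K&=\frac{\slashed p}{|p|}\,|p|^{-1/2}\slashed A\,|p|^{-1/2}.
\end{align}
In four dimensions $|p|^{-1/2}$ is in weak $L^8$, and $|A|^{1/2}$ is in
$L^8$. By Cwikel's theorem \cite{Simon}, the $n$th singular value of
$|A|^{1/2}|p|^{-1/2}$ is then $O(n^{-1/8})$. That of $K$ is
$O(n^{-1/4})$, so $\mathrm{Tr}\,|K|^5<\infty$. The renormalized
determinant, divided by its value at $t=0$, is
\beq
\mathcal D(t)=e^{P(t)}\,{\det}_5(1-tK).
\eeq
The polynomial $P$ collects the renormalized graphs with at most four
vertices. The regularized determinant ${\det}_5$ is entire in $t$ and
vanishes exactly when $1-tK$ has a kernel \cite{Simon}.

The function $\mathcal D$ is real for real $t$, and even by Furry's
theorem. Since $|p|^{1/2}\psi$ lies in the kernel of $1-K$, it has a
positive zero. Its zeros are isolated and $\mathcal D(0)=1$, so there is
a smallest positive one. We rescale $A$ by a constant so that
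\beq
\mathcal D(t)>0\ \ \mbox{for}\ \ 0\leq t<1,\qquad \mathcal D(1)=0 .
\label{eq:D}
\eeq

For a massless complex scalar of unit charge, let $\mathcal S(t)$ be the
corresponding ratio of partition functions. In the worldline
representation \cite{Schubert}, $\log\mathcal S$ is the integral of
$\cos t\Phi-1$ over a positive measure $d\nu$ on closed loops, where
$\Phi=\oint A_\mu dx_\mu$. Only the $t^2$ term diverges. Subtracting it
gives
\beq
\log\mathcal S(t)=\int d\nu\left(\cos t\Phi-1+\tfrac12t^2\Phi^2\right).
\label{eq:worldline}
\eeq
The integrand lies between $0$ and $t^4\Phi^4/24$. Hence for all real
$t$
\beq
1\leq\mathcal S(t)\leq e^{Ct^4},
\label{eq:S}
\eeq
where $C=\int d\nu\,\Phi^4/24$ is the scalar light-by-light graph with
four insertions of $A$, which is finite. A scalar can therefore never
cancel a zero produced by a fermion.

\paragraph{\textbf{Massless Fermions}}

We call a phase \emph{free} if it is described at long distances by a
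local effective theory whose interactions all vanish in the IR. The
theory may contain finitely many massless scalars and Weyl fermions, and
gauge fields of any compact group that commutes with $G_V$. The group
may be finite or trivial, and the scalars may be NGBs. A phase of pions,
a phase of massless baryons and a free magnetic phase are all examples.
Our main result is the following.

\emph{In cases (I) and (II), every massless fermion of a free phase is
in the singlet, fundamental or antifundamental representation of $G_V$.}

To prove it we first evaluate $R_L(t)$ in the effective theory as
$L\to\infty$. The background enters through covariant derivatives and
through local operators containing its field strength $F$, which is of
order $1/L^2$. Operators of dimension above four are suppressed by
powers of $1/L$.

An operator of dimension at most four that is linear in $F$ would
require a flavor-adjoint antisymmetric tensor of dimension at most two.
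There is none, since the dual field strengths are flavor singlets. This
leaves $\mathrm{Tr}\,F\tilde F$, which integrates to zero, and
$\mathrm{Tr}\,F^2$. The coefficient of the latter depends on physics at
all shorter scales, but it cancels exactly in $R_L$ by
Eq.~(\ref{eq:trace}). The scheme dependence of the $t^2$ terms in
$\log\mathcal D$ and $\log\mathcal S$ cancels in the same way.

The remaining interactions vanish as $L\to\infty$. They can be dropped
as long as the free propagators exist in the background. For scalars
this is always so, because $|(\partial-itA)\phi|\geq|\partial|\phi||$
excludes zero modes. For a fermion of charge $q$ it is so when $|qt|<1$,
by Eq.~(\ref{eq:D}).

Now count left-handed Weyl fields, including their gauge multiplicity.
Let $n_1(q)$ be the number with $q_1=q$, and $n_2(q)$ the number with
$q_1+q_2=q$. Fields of charge $q$ and $-q$ are equally numerous and pair
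into Dirac fermions. Let $s_1(q)$ and $s_2(q)$ count complex scalars of
charge $q>0$ in the same way. Define $q_*$ as the largest value of
$q_1+q_2$ among the fermions. By the Weyl symmetry it is also the
largest value of $|q_1|+|q_2|$. For $t\geq0$ and $q_*t<1$ we obtain
\beq
R_\infty(t)=\prod_{q\geq1}
\mathcal D(qt)^{\,n_2(q)-2n_1(q)}\;
\mathcal S(qt)^{\,s_2(q)-2s_1(q)} .
\label{eq:Rinf}
\eeq
No fermion factor has $q>q_*$.

Suppose that $q_*\geq2$, and consider the exponent of
$\mathcal D(q_*t)$. A fermion with $q_1=q_*$ must have $q_2=0$. A
fermion with $q_1+q_2=q_*$ must have $q_1,q_2\geq0$. The charges
$(q_*,0)$ and $(0,q_*)$ thus contribute exactly $2n_1(q_*)$ to
$n_2(q_*)$. It follows that
\beq
\kappa\equiv n_2(q_*)-2n_1(q_*)
\eeq
is the number of fermions with $q_1+q_2=q_*$ and both charges strictly
positive.

We claim that $\kappa\geq1$. If not, some weight $w$ has charges
$(q_*,0)$. Recall that $w-\alpha$ is again a weight whenever $\alpha$ is
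a root with $w\cdot\alpha>0$. In case (II) take
$\alpha=\epsilon_1-\epsilon_2$, where the $\epsilon_i$ are weights of
the fundamental. In case (I) we have $w_1-w_2=q_*$ and $w_3=w_4$, so
\beq
(w_1-w_3)+(w_4-w_2)=q_*>0 ,
\eeq
and at least one of $\alpha=\epsilon_1-\epsilon_3$ and
$\alpha=\epsilon_4-\epsilon_2$ qualifies. For each of these roots
$w-\alpha$ has charges $(q_*-1,1)$. Both are positive, which proves the
claim.

Let $t$ approach $1/q_*$ from below in Eq.~(\ref{eq:Rinf}). By
Eqs.~(\ref{eq:D}) and (\ref{eq:S}), all scalar factors and all fermion
factors with $q<q_*$ stay bounded above and away from zero. The factor
$\mathcal D(q_*t)^\kappa$ tends to zero. There is therefore a fixed
$t<1/q_*$ at which $R_\infty(t)<1/2$, contradicting
Eq.~(\ref{eq:ineq}). We conclude that $q_*\leq1$.

It remains to identify the representations. For highest weight
$\lambda_1\geq\lambda_2\geq\cdots$, the largest value of $q_1+q_2$ is
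$\lambda_1+\lambda_2$ in case (II). In case (I) it is
\beq
(\lambda_1-\lambda_{N_f})+(\lambda_2-\lambda_{N_f-1}).
\label{eq:top}
\eeq
Either expression is at most 1 only for the singlet, the fundamental and
its conjugate. This completes the proof.

If the full chiral symmetry is unbroken, the result extends to it. For
two colors Eq.~(\ref{eq:top}) applies to SU($2N_f$), with $N_f$ replaced
by $2N_f$. For $\mathrm{SU}(N_f)_L\times\mathrm{SU}(N_f)_R$ the
contributions of the two factors add, so a flavored fermion is a singlet
of one factor and a fundamental or antifundamental of the other.

The baryons of Refs.~\cite{Terning,Sannino} include multiplets charged
under both factors, and the mesino of Refs.~\cite{Mojaza,CS} is a
bifundamental. Hence for $N_f\geq4$ none of these spectra can occur in a
free phase, whatever scalars are added. The mesino, for example,
contributes the factor
\beq
\mathcal D(2t)^2/\mathcal D(t)^8
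\eeq
to $R_\infty$, which vanishes at $t=1/2$. The dual quarks cancel out of
the ratio. Supersymmetric QCD is not affected, because its Yukawa
couplings make the weight of a flavor depend on the Grassmann-valued
gluino field.

The contradiction above is by a finite factor, at a value of $t$ where
no propagator is singular. For a given field content it therefore
persists at sufficiently small nonzero couplings. Since
Eq.~(\ref{eq:ineq}) holds at every $L$, it also applies to a
sufficiently wide and weakly coupled intermediate range of scales. We
have not computed how small the couplings must be. We make no claim
about strongly coupled duals, or about phases in which free fermions
coexist with an interacting sector that carries flavor.

\paragraph{\textbf{Two-Color Phases}}

We now return to the two-color theory. The argument below applies for
$5\leq N_f\leq10$. The group Sp($2N_f$) is unbroken, and the other
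generators of SU($2N_f$) form one irreducible representation of it. So
either SU($2N_f$) is unbroken or there are exactly $2N_f^2-N_f-1$ NGBs.

Suppose that it is unbroken and that the phase is free. By our main
result the flavored fermions consist of $n_+$ fundamentals and $n_-$
antifundamentals. Matching the cubic SU($2N_f$) anomaly gives
$n_+-n_-=2$.

The $a$-theorem \cite{Cardy,KS} states that the Euler anomaly decreases
strictly along the flow. A real scalar, a Weyl fermion and a gauge boson
contribute in the ratio $1:\frac{11}{2}:62$, so in these units
$a_{UV}=186+22N_f$. If the dual gauge group has dimension $d$, then
$a_{IR}\geq62d+11N_f(n_++n_-)$. Therefore
\beq
62\,d+22N_f\,n_-<186 .
\eeq
This gives $d\leq2$, so the dual gauge algebra is abelian. For
$N_f\geq5$ it also gives $n_-\leq1$. At $N_f=6$ the $a$-theorem confirms
our main result independently for this phase: the next representation of
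SU(12) has dimension 66 and would contribute 363, more than
$a_{UV}=318$. That shortcut is not available at large numbers of colors,
where the gluons make $a_{UV}$ large.

We call a chirally symmetric free phase \emph{stable} if it has no
relevant SU($2N_f$)-invariant operator. The massless theory has no
dimensionless parameter to tune, so it could reach an unstable phase
only by accident. A stable phase has no scalars, since
$\phi^\dagger\phi$ would be relevant. It also has no gauge-invariant
bilinear joining a fundamental to an antifundamental.

Give the quarks of such a phase a small common mass, which preserves
Sp($2N_f$) with invariant form $\Omega$. The only relevant operators
that this can induce for the flavored fermions are
\beq
M^{ab}\,\Omega_{ij}\,\chi^i_a\chi^j_b ,
\eeq
where $a$ and $b$ run over the $n_++n_-$ multiplets. Fermi statistics
makes $M$ antisymmetric. It must be gauge invariant, so by stability its
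block joining the two types of multiplet vanishes.

Vafa and Witten \cite{VW} showed that correlators of non-singlet vector
currents decay exponentially at nonzero quark mass. A null vector of $M$
would leave a massless flavored fermion. It would stay IR free, since
the gauge algebra is abelian, and would give a power law. Thus $M$ is
nondegenerate, and $n_-$ is even. We conclude that $n_-=0$ and $n_+=2$.
The dual gauge group preserves the antisymmetric form $M$ on these two
multiplets, so it acts on them through a subgroup of SU(2). As $d\leq2$,
this subgroup is finite, U(1), or the normalizer of U(1).

For $N_f=6$ we have shown that, \emph{apart from unstable free phases,
exactly one of the following holds:}

\emph{(a) SU(12) breaks to Sp(12), with 65 NGBs.}

\emph{(b) SU(12) is unbroken and the theory remains interacting at long
distances.}

\emph{(c) SU(12) is unbroken, and the only massless flavored fields are
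24 IR-free Weyl fermions with the flavor of the quarks. They are gauged
through a proper subgroup of SU(2), and $\gamma_m=0$.}

Positivity and anomalies cannot remove (c). Adding a flavor-singlet
adjoint scalar changes neither, and its Higgs phase is of this type. We
know of no evidence that the theory without scalars behaves this way,
and the nonzero values of $\gamma_m$ reported in
Refs.~\cite{Hayakawa,Leino} point to (b).

The ratio $R_L$ itself separates the free alternatives. In (c),
Eq.~(\ref{eq:Rinf}) gives $R_\infty=1$. In (a), suppose that the NGBs
are the only massless flavored fields. Their nonzero weights are
$\pm\epsilon_i\pm\epsilon_j$ with $i<j$, so in case (II) we have
$s_1(1)=10$, $s_2(1)=16$ and $s_2(2)=1$. Using
Eq.~(\ref{eq:worldline}),
\beq
\log R_\infty=\log\frac{\mathcal S(2t)}{\mathcal S(t)^4}
=2\int d\nu\,(1-\cos t\Phi)^2 .
\eeq
This contains no low-energy constants. It is positive for every
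$t\neq0$, as Eq.~(\ref{eq:ineq}) requires, which checks the method on a
phase known to occur at smaller $N_f$.

In conclusion, positivity of the measure forbids a vector-like gauge
theory with at least four flavors, or a two-color theory with at least
two, from having a free phase with massless fermions in higher flavor
representations. The free magnetic phase of supersymmetric QCD, which
needs such fermions, has no counterpart in these theories. For two
colors and six flavors, the alternatives posed in Ref.~\cite{LSD} need
only one stable addition at any coupling strength, a Higgs-like phase of
free quarks. Deciding between a fixed point and chiral symmetry breaking
still rests on simulations.

\end{document}
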